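\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
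\DeclareMathOperator*{\essinf}{ess\,inf}

\title{On the optimal mixing rates of the multiproposal and multiple-try preconditioned Crank--Nicolson algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carigi, Glatt-Holtz, Mondaini and Senn proved that the multiproposal and multiple-try preconditioned Crank--Nicolson algorithms (mpCN and MTpCN) mix exponentially fast, uniformly in the dimension and in the number $p$ of proposals, when the potential is bounded and Lipschitz. We study how the rate depends on $p$, on the correlation parameter $\rho$, and on the oscillation $B$ of the potential.

For mpCN, a one-dimensional square barrier is the slowest target up to a universal constant. The worst-case spectral gap is $(1-\rho^2)e^{-\Theta}$ up to powers of $1+B$, with an explicit exponent $\Theta$. On the exponential scale the gap grows linearly in $p$ from $e^{-B}$ until an explicit threshold, and it saturates at $e^{-\rho^2B}$. For MTpCN with $\rho>0$, the worst-case gap never exceeds $e^{-B}$, and the optimal bound valid for all $p$ and $\rho$ is $(1-\rho)e^{-3B/2}$, again up to powers of $1+B$.

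These results need no regularity. For Lipschitz potentials the same rates hold in Wasserstein distance from every initial point, whatever the Lipschitz constant. Finally, we identify exactly the unbounded Lipschitz potentials for which each algorithm mixes uniformly in $p$.
\end{abstract}

\noindent\textbf{Keywords}: Multiproposal MCMC, preconditioned Crank--Nicolson, spectral gap, Gaussian rearrangement.\\
\textbf{MSC 2020 Classifications}: 65C40, 60J05, 60J22, 60E15

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The preconditioned Crank--Nicolson (pCN) algorithm \cite{CRSW} samples measures that have a density with respect to a Gaussian, and it remains well defined in infinite dimensions. Two recent variants evaluate many proposals at each step, so that the work can be done in parallel. They are the multiproposal algorithm mpCN \cite{GHKM24}, built on a construction of Tjelmeland \cite{Tje}, and the multiple-try algorithm MTpCN \cite{GHKM26}, built on \cite{LLW}. This paper asks how much the extra proposals improve the rate of convergence, and finds very different answers for the two methods.

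\subsection{Background and Motivation}
Dimension-free mixing of pCN was established by Hairer, Stuart and Vollmer \cite{HSV}. Carigi, Glatt-Holtz, Mondaini and Senn \cite[Theorem 1.1]{CGMS} extended it to mpCN and MTpCN. For a bounded Lipschitz potential they obtain Wasserstein convergence and an $L^2$ spectral gap, uniformly in the number $p$ of proposals. Their rate comes from the weak Harris theorem. It depends on the Lipschitz constant and shows no gain from increasing $p$, and they leave its dependence on $p$ and $\rho$ as an open problem. For unbounded potentials and finite $p$ they treat only mpCN, under an additional hypothesis and with a rate that degenerates as $p\to\infty$.

The explicit bounds available for a general potential of oscillation $B$ rest on the Holley--Stroock argument \cite{HS}. It gives the gap $(1-\rho)e^{-B}$ for pCN; see Kim and Rao \cite[Theorem 1]{KR}, who follow \cite{MP}. The selection step of mpCN is an iterated sampling importance resampling step, whose Dirichlet form increases with $p$ by a result of Laitinen and Vihola \cite{LV}. Together these facts give a gap of order $e^{-B}$ for mpCN. The limit $p=\infty$ is a rescaled proximal sampler, and the bound of \cite{CCSW} with Holley--Stroock again gives order $e^{-B}$.

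In the other direction, Pozza and Zanella \cite{PZ} showed that $p$ proposals improve a spectral gap by at most a factor $p$. For random walk proposals on smooth strongly log-concave targets they showed that the gain is at most polylogarithmic. Gagnon, Maire and Zanella \cite{GMZ} and Caprio, Power and Wang \cite{CPW} showed that multiple-try random walk samplers with weights proportional to the target can deteriorate as $p$ grows.

\subsection{Overview of the main results}
Let $\cX$ be a separable Hilbert space and $\mu_0=\cN(0,\cC)$, with $\cC$ injective and trace class. The target is
\[
\mu(dx)\propto w(x)\,\mu_0(dx),\qquad w=e^{-\Phi}.
\]
Write $Q_\varrho(x,\cdot)=\cN(\varrho x,(1-\varrho^2)\cC)$. Fix $\rho\in[0,1)$ and set $Q=Q_\rho$ and $\sigma=\sqrt{1-\rho^2}$. From a state $x$, the two algorithms proceed as follows.
\begin{itemize}
\item \emph{mpCN}, with kernel $P_p$. Draw $Z\sim Q(x,\cdot)$, then $X_1,\dots,X_p$ independently from $Q(Z,\cdot)$. Put $X_0=x$ and move to $X_j$, $0\le j\le p$, with probability proportional to $w(X_j)$.
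\item \emph{MTpCN}, with kernel $M_p$. Draw $X_1,\dots,X_p$ independently from $Q(x,\cdot)$ and select one of them, $Y$, with probability proportional to $w$. Draw $Z_1,\dots,Z_{p-1}$ independently from $Q(Y,\cdot)$. Accept $Y$ with probability $1\wedge\sum_lw(X_l)/(w(x)+\sum_lw(Z_l))$.
\end{itemize}
Both kernels are $\mu$-reversible, and $M_1$ is pCN. We allow $p=\infty$; the limiting kernels are recalled in Section~\ref{sec:prelim}.

Let $\gap(P)=1-\|P\|_{L^2_0(\mu)}$, where $L^2_0(\mu)$ is the space of centered functions. For $B\ge0$ define
\[
\gamma_p(\rho,B)=\inf_{0\le\Phi\le B}\gap(P_p),\qquad \gamma_p^{\MT}(\rho,B)=\inf_{0\le\Phi\le B}\gap(M_p).
\]
The infima run over measurable potentials, and they do not change if $\Phi$ is required to be Lipschitz (Remark~\ref{rem:lip}). Thus they are the best gaps that can be guaranteed on the class of \cite{CGMS} in terms of $p$, $\rho$ and $B$. With $b=\min(\log p,B)$, set
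\begin{equation}\label{eq:Theta}
\Theta=\begin{cases}
B-b, & b\le \dfrac{(1-\rho^2)^2}{1+\rho^2}\,B,\\[3mm]
(1+\rho^2)\left(\dfrac{\rho^2B+b}{(1-\rho^2)\sqrt b+\rho\sqrt{(1+\rho^2)b-(1-3\rho^2)B}}\right)^{2}-b, &\text{otherwise.}
\end{cases}
\end{equation}
In particular $\Theta=B$ for $p=1$, and $\Theta=\rho^2B$ for $p\ge e^B$. Let $W$ be the Wasserstein distance for the metric $1\wedge\|x-y\|$.

\begin{Theorem}\label{thm:main}
There are universal constants $c,C>0$ such that the following holds for all $B\ge0$, $\rho\in[0,1)$ and $1\le p\le\infty$. Put
\[
\delta=c\,(1-\rho^2)(1+B)^{-3/2}e^{-\Theta},\qquad
\delta^{\MT}=c\,(1-\rho)(1+B)^{-2}e^{-\min(1+\rho^2,\,3/2)B}.
\]
\begin{enumerate}
\item \emph{Spectral gap of mpCN}: $\ \delta\le\gamma_p(\rho,B)\le C(1-\rho^2)(1+B)^{5/2}e^{-\Theta}$.
\item \emph{Spectral gap of MTpCN}: $\ \gamma^{\MT}_p(\rho,B)\ge\delta^{\MT}$, and $\gamma^{\MT}_p(\rho,B)\le e^{-B}$ if $\rho>0$. The exponent $3/2$ is optimal:
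\[
\inf_{p,\rho}\frac{\gamma^{\MT}_p(\rho,B)}{1-\rho}\le C(1+B)^2e^{-3B/2}.
\]
\item \emph{Wasserstein convergence}: if $0\le\Phi\le B$ and $\Phi$ is $L$-Lipschitz, then for all $x\in\cX$ and $n\ge0$,
\[
W(P_p^n(x,\cdot),\mu)\le A(1+\|x\|)(1-\delta)^n,\qquad W(M_p^n(x,\cdot),\mu)\le A(1+\|x\|)(1-\delta^{\MT})^n,
\]
where $A$ depends only on $B$, $L$, $\rho$ and $\tr\cC$.
\item \emph{CLT and Hoeffding's inequality}: let $0\le\Phi\le B$ be measurable and let $(X^{(n)})$ be the stationary mpCN chain. The central limit theorem holds for every $f\in L^2(\mu)$, with asymptotic variance at most $2\Var_\mu(f)/\delta$. If $0\le f\le1$, then
\[
\bbP\Big(\Big|\frac1N\sum_{n=1}^Nf(X^{(n)})-\mu(f)\Big|>\eps\Big)\le2e^{-\delta N\eps^2}.
\]
The same holds for MTpCN with $\delta^{\MT}$ in place of $\delta$.
\end{enumerate}
\end{Theorem}

Item 1 answers the question of \cite{CGMS} in the worst case over their class. Up to powers of $1+B$, mpCN gains the full factor $p$ allowed by \cite{PZ} as long as
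\[
\log p\le\frac{(1-\rho^2)^2}{1+\rho^2}\,B .
\]
This condition tells how close to $1$ one may take $\rho$ without wasting proposals. Beyond the threshold the gain is sublinear, and it stops at $p=e^B$. MTpCN has no worst-case gain on this scale. For $\rho>1/2$ and large $p$, its worst case is even exponentially slower than that of pCN (Theorem~\ref{thm:mt}).

We also remove the boundedness assumption (Theorem~\ref{thm:unb}). For Lipschitz $\Phi$ and $\rho>0$, mpCN mixes uniformly in $p$ if and only if $\Phi(\rho^2x)-\Phi(x)$ is bounded above. MTpCN does so if and only if $|\Phi(\rho x)-\Phi(x)|$ is bounded.

\subsection{Elements of the proofs}
The Dirichlet form of mpCN is the mean weighted variance of a random cloud of points, so it is monotone in $w$. We use this to bound the capacity between two sets by two contributions: direct jumps from one set to the other, and leakage into the region between them. Borell's noise stability theorem \cite{Bor} shows that both are smallest for opposite half-spaces. Maz'ya's truncation argument \cite{Maz} converts capacities into a spectral gap at the cost of a constant. The exponent $\Theta$ comes from balancing the two contributions.

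The form of MTpCN is not monotone in $w$. Where $Qw\le e^{-B/2}$, nearby points exchange mass at rate at least of order $e^{-3B/2}$. Elsewhere each point is tied at that rate to a weighted local average. We join the two estimates by means of a local trimmed mean.

The Wasserstein bounds are deduced from the $L^2$ bounds, which reverses the order of \cite{HSV,CGMS}. We drive a second process with the noise and the decisions of the chain, and obtain an inequality in the spirit of Doeblin--Fortet \cite{Hen}. The Lipschitz constant then enters only the prefactor.

\subsection{Organisation of the manuscript}
Section~\ref{sec:prelim} records the Dirichlet forms and the Gaussian inequalities we need. Section~\ref{sec:results} gives the detailed statements, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:outlook} lists what remains open. Unbounded potentials are treated in Appendix~\ref{app:unb}.

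\section{Preliminaries}\label{sec:prelim}
Set $h=Qw$, $m=e^{-B}$ and $\pi(dx,dy)=\mu_0(dx)Q(x,dy)$. The operator $Q$ is self-adjoint and nonnegative on $L^2(\mu_0)$, and $Q_\varrho Q_{\varrho'}=Q_{\varrho\varrho'}$. For a reversible kernel $P$ we use the unnormalized forms
\[
\cE(f)=\frac12\iint(f(x)-f(y))^2w(x)\mu_0(dx)P(x,dy),\qquad \cV(f)=\min_{a\in\R}\int w(f-a)^2d\mu_0 .
\]
The top of the spectrum of $P$ on $L^2_0(\mu)$ is $1-\inf\cE/\cV$. Let $\alpha(x)$ be the probability that the chain at $x$ moves to a proposal. Testing with indicators of sets of small measure gives
\begin{equation}\label{eq:accept}
\gap(P)\le\essinf_\mu\alpha .
\end{equation}

\subsection{Multiproposal pCN}
Let $Z\sim\mu_0$ and, given $Z$, let $X_0,\dots,X_p$ be independent with law $Q(Z,\cdot)$. Put $\eta=1/(p+1)$ and $\hQ g=\eta\sum_{j=0}^pg(X_j)$. For $p=\infty$, put $\eta=1/p=0$ and $\hQ g=Qg(Z)$; the limiting kernel is $P_\infty f=Q(Q(wf)/h)$. By reversibility of $Q$ and exchangeability,
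\[
\int wfP_pf\,d\mu_0=\E\Big[w(X_0)f(X_0)\frac{\hQ(wf)}{\hQ w}\Big]=\E\frac{(\hQ(wf))^2}{\hQ w}\ge0 .
\]
Hence $\gap(P_p)=\inf\cE_p/\cV$, where
\begin{equation}\label{eq:cloud}
\cE_p(f)=\E\min_{a\in\R}\hQ\big(w(f-a)^2\big).
\end{equation}
We shall also use $\cD(f)=\int f(I-Q^2)f\,d\mu_0$. It satisfies
\begin{equation}\label{eq:D}
\begin{gathered}
\E[\hQ(f^2)-(\hQ f)^2]=(1-\eta)\cD(f),\qquad \E(\hQ f-Qf(Z))^2=\eta\cD(f),\\
\cD(Qf)\le\cD(f),\qquad \cD(f)\ge\sigma^2\Var_{\mu_0}f .
\end{gathered}
\end{equation}

\subsection{Multiple-Try pCN}
The accepted moves of $M_p$ have kernel $k(x,y)Q(x,dy)/w(x)$, where
\begin{equation}\label{eq:k}
k(x,y)=w(x)w(y)\,\E\frac{p}{\max(w(y)+S_x,\ w(x)+S_y)} .
\end{equation}
Here $S_x$ and $S_y$ are independent sums of $w$ over $p-1$ independent draws from $Q(x,\cdot)$ and $Q(y,\cdot)$ respectively. For $p=\infty$, $k=w(x)w(y)/\max(h(x),h(y))$. The Dirichlet form is $\cE_p^{\MT}(f)=\frac12\iint k\,(f(x)-f(y))^2d\pi$. Bounding the maximum in \eqref{eq:k} by the sum and using Jensen's inequality, we get
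\begin{equation}\label{eq:klow}
k(x,y)\ge\frac{w(x)w(y)}{2\max(w(x),w(y),h(x),h(y))}.
\end{equation}
If $w\le1$, then \eqref{eq:k} also gives $k(x,y)\ge w(x)w(y)$.

Suppose that $k\ge k'$, where $k'$ is a positive multiple of $w(x)w(y)$ or of $\min(w(x),w(y))=\int_0^\infty\one_{w(x)>t}\one_{w(y)>t}\,dt$. Since $Q$ is nonnegative, $\iint k'f(x)f(y)\,d\pi\ge0$. This controls the bottom of the spectrum:
\begin{equation}\label{eq:bottom}
\int wf(I+M_p)f\,d\mu_0\ge\frac12\iint k'(f(x)+f(y))^2d\pi\ge\iint k'f(x)^2d\pi .
\end{equation}

\subsection{Gaussian rearrangement}
Let $\nu=\cN(0,1)$ and $\Psi(s)=\nu([s,\infty))$. The function $\Psi$ is log-concave. On $[0,\infty)$ the function $e^{s^2/2}\Psi(s)$ decreases and lies between $c/(1+s)$ and $1$. We regard functions on $(\R,\nu)$ as functions on $\cX$ through a standardized coordinate in the eigenbasis of $\cC$. The forms above then coincide with their one-dimensional versions.

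Borell's theorem \cite{Bor} (see \cite{MN} for functions) states the following. If $a,a':\cX\to[0,1]$ have $\mu_0$-integrals $\Psi(r)$ and $\Psi(r')$, and $\varrho\in[0,1)$, then
\begin{equation}\label{eq:borell}
\int a\,Q_\varrho a'\,d\mu_0\le\int_r^\infty Q_\varrho\one_{[r',\infty)}\,d\nu .
\end{equation}
It passes from $\R^d$ to $\cX$ by conditioning on finitely many coordinates.

For bounded $u$ on $\cX$, let $u^*$ be the nondecreasing function on $(\R,\nu)$ with the same law, and let $u_*(t)=u^*(-t)$. Lorentz's inequality \cite{Lor} states that, for smooth $F$ with $\partial_1\partial_2F\ge0$,
\begin{equation}\label{eq:lorentz}
\int F(u,v)\,d\mu_0\ge\int F(u^*,v_*)\,d\nu .
\end{equation}

\section{Main Results}\label{sec:results}
The first theorem identifies the slowest targets for mpCN. Let $\Phi_r(t)=B\one_{\{|t|<r\}}$, $t\in\R$.

\begin{Theorem}\label{thm:mp}
For all $B\ge0$, $\rho\in[0,1)$ and $1\le p\le\infty$,
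\begin{equation}\label{eq:extremal}
\gamma_p(\rho,B)\le\inf_{r\ge0}\gap\big(P_p\text{ with potential }\Phi_r\big)\le1728\,\gamma_p(\rho,B).
\end{equation}
Moreover, with universal constants,
\begin{equation}\label{eq:order}
c(1+B)^{-3/2}\le\frac{\gamma_p(\rho,B)}{\sigma^2e^{-\Theta}}\le C(1+B)^{5/2}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:mt}
For all $B\ge0$, $\rho\in[0,1)$ and $1\le p\le\infty$, with universal constants:
\begin{enumerate}
\item $\gamma_p^{\MT}(\rho,B)\ge\frac12e^{-B}\gamma_\infty(\rho,B)$;
\item $\gamma_p^{\MT}(\rho,B)\ge c(1-\rho)(1+B)^{-2}e^{-3B/2}$;
\item $\gamma_p^{\MT}(\rho,B)\le e^{-B}$ if $\rho>0$;
\item $\gamma_p^{\MT}(\rho,B)\le C(1+B)e^{-\vartheta B}$ if $p\ge e^B$, where $\vartheta=\dfrac{\rho(4-\rho)}{1+2\rho-\rho^2}$.
\end{enumerate}
\end{Theorem}
Note that $\vartheta>1$ exactly when $\rho>1/2$, and that $3/2-\vartheta\le2(1-\rho)$.

The next result transfers a spectral gap to every initial point. It does not require $\Phi$ to be bounded.

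\begin{Theorem}\label{thm:transfer}
Let $\Phi$ be $L$-Lipschitz and $1\le p\le\infty$. Let $(P,\varrho)$ be $(P_p,\rho^2)$ or $(M_p,\rho)$. Suppose that $\alpha(x)\ge\alpha_0>0$ for all $x$, and put
\[
\lambda=\max\{1-\gap(P),\ 1-\alpha_0(1-\varrho)/4\}.
\]
Then $W(P^n(x,\cdot),\mu)\le A(1+\|x\|)\lambda^n$ for all $x$ and $n$. The constant $A$ depends only on $L$, $\rho$, $\tr\cC$ and a positive lower bound for $\alpha_0$.
\end{Theorem}

\begin{Theorem}\label{thm:unb}
Let $\Phi$ be Lipschitz and $\rho\in(0,1)$. Say that a family of kernels \emph{mixes uniformly} if there are $\lambda<1$ and $A$ such that every member $P$ satisfies $\gap(P)\ge1-\lambda$ and $W(P^n(x,\cdot),\mu)\le A(1+\|x\|)\lambda^n$ for all $x$ and $n$.
\begin{enumerate}
\item If $\sup_x[\Phi(\rho^2x)-\Phi(x)]<\infty$, then $(P_p)_{1\le p\le\infty}$ mixes uniformly. Otherwise $\gap(P_p)=0$ for every finite $p$.
\item If $\sup_x|\Phi(\rho x)-\Phi(x)|<\infty$, then $(M_p)_{1\le p\le\infty}$ mixes uniformly. Otherwise $\gap(M_p)=0$ for every finite $p\ge2$.
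\end{enumerate}
\end{Theorem}
For example, when $\Phi(x)=\|x\|$, mpCN mixes uniformly while MTpCN with two tries has no spectral gap.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item 1 is \eqref{eq:order}. Item 2 follows from Theorem~\ref{thm:mt}, from \eqref{eq:order} with $p=\infty$, and, for its last assertion, from the choice $\rho=B/(1+B)$.

For item 3, mpCN has $\alpha\ge pm/(1+pm)\ge\frac12e^{b-B}$. This is at least $m/2$, and at least $\frac12e^{-\Theta}$ by \eqref{eq:Thetabounds} below. MTpCN has $\alpha\ge h\ge m$. Apply Theorem~\ref{thm:transfer}, decreasing $c$ if necessary.

For item 4, let $\lambda=1-\gap<1$. A stationary reversible chain satisfies the CLT with asymptotic variance at most $\frac{1+\lambda}{1-\lambda}\Var_\mu f$ \cite{KV}. For $0\le f\le1$, the probability in item 4 is at most $2\exp(-2\frac{1-\lambda}{1+\lambda}N\eps^2)$ \cite{FJS}.
\end{proof}

\begin{Remark}\label{rem:lip}
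Every measurable $\Phi:\cX\to[0,B]$ is a limit in $\mu_0$-probability of Lipschitz functions with values in $[0,B]$. For bounded $f$, the quantities $\cE(f)$ and $\cV(f)$ converge along such a sequence. The gap is therefore upper semicontinuous, and the worst-case gaps may be computed over Lipschitz potentials.
\end{Remark}

\begin{Remark}
The rates in item 3 of Theorem~\ref{thm:main} are optimal in the same sense as the gaps. Indeed, a Wasserstein bound $A(1+\|x\|)\lambda^n$ gives $\|P^nf\|_2\le C_f\lambda^n$ for centered bounded Lipschitz $f$, hence $\gap(P)\ge1-\lambda$ by \cite[Lemma 2.9]{HSV} and density. The cost used in \cite{CGMS} is $[(1\wedge\|x-y\|/\eps)(1+V(x)+V(y))]^{1/2}$. By the Cauchy--Schwarz inequality and their Lyapunov bounds, item 3 gives convergence for that cost at the rates $(1-\delta)^{1/2}$ and $(1-\delta^{\MT})^{1/2}$.
\end{Remark}

\section{Proofs of the main results}\label{sec:proofs}
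In Sections~\ref{sec:mp} and~\ref{sec:mt} we have $m\le w\le1$, and $c,C$ denote universal positive constants that may change from line to line.

\subsection{Proofs for multiproposal pCN}\label{sec:mp}
Define
\[
H(u,v)=\frac{uv}{u+v},\qquad J(u,v)=\frac{uv}{u+v+1/p},
\]
with $0/0=0$. For functions $u,v,g$ with values in $[0,1]$, on $(\cX,\mu_0)$ or on $(\R,\nu)$, set
\[
\cK(u,v,g)=\int\big[J(u,v)+J(u,m)(1-g)^2+J(v,m)g^2\big]+m\cD(g).
\]
For $r\ge0$ put $U(t)=Q\one_{[r,\infty)}(t)=\Psi((r-\rho t)/\sigma)$ and $V(t)=U(-t)$, and define
\[
\cK_r=\inf_{g:\R\to[0,1]}\cK(U,V,g),\qquad \Gamma=\inf_{r\ge0}\frac{\cK_r}{\Psi(r)} .
\]
We first show that $\gamma_p$ is comparable to $\Gamma$, and then estimate $\Gamma$.

\subsubsection{Reduction to the square barrier}
\begin{Lemma}\label{lem:avg}
Let $a_1,a_0:\cX\to[0,1]$ satisfy $a_1a_0=0$, and put $u=Qa_1(Z)$ and $v=Qa_0(Z)$. Then
\[
\E[H(\hQ a_1,\hQ a_0)\mid Z]\ge\tfrac12J(u,v),\qquad \E[H(\hQ a_1,m)\mid Z]\ge J(u,m).
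\]
If $a_1,a_0$ are indicators, the two left-hand sides are at most $3J(u,v)$ and $3J(u,m)$ respectively.
\end{Lemma}
\begin{proof}
The case $p=\infty$ is trivial. For finite $p$, by exchangeability the two expectations equal
\[
p\,\E\Big[\frac{a_1(X_0)a_0(X_1)}{\sum_j(a_1+a_0)(X_j)}\,\Big|\,Z\Big]\qquad\text{and}\qquad m\,\E\Big[\frac{a_1(X_0)}{\hQ a_1+m}\,\Big|\,Z\Big].
\]
In each denominator, bound by $1$ the values at the points appearing in the numerator, and apply Jensen's inequality to the other points. This gives the lower bounds $puv/(2+p(u+v))$ and $mu/(\eta+u+m)$.

For the upper bounds we use $\E[1/(1+N)]\le1/(pq)$ for $N\sim\mathrm{Bin}(p-1,q)$. When the first numerator is nonzero, the first denominator is $2+\mathrm{Bin}(p-1,u+v)$. So the first expectation is at most $uv\min(p/2,1/(u+v))\le3J(u,v)$. The second is at most $H(u,m)$ by concavity, and at most $mu/\eta\le2pmu$. The minimum of these is at most $3J(u,m)$.
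\end{proof}

\begin{Lemma}\label{lem:rearr}
Let $a_1,a_0,g:\cX\to[0,1]$ with $\int a_1\,d\mu_0=\int a_0\,d\mu_0=\Psi(r)$. Then $\cK(Qa_1,Qa_0,g)\ge\cK_r$.
\end{Lemma}
\begin{proof}
Put $u=Qa_1$ and $v=Qa_0$. We show that $\cK(u,v,g)\ge\cK(U,V,g^*)$. By monotone convergence we may assume $p<\infty$. The function $J$ is increasing and concave in each variable, and
\[
\partial_1\partial_2J(u,v)=\frac{2uv+(u+v+1/p)/p}{(u+v+1/p)^3}\ge0 .
\]
Applying \eqref{eq:borell} with $\varrho=\rho^2$ to pairs of level sets of $g$ gives $\cD(g)\ge\cD(g^*)$. Applying \eqref{eq:lorentz} to each of the other three terms, we obtain $\cK(u,v,g)\ge\cK(u^*,v_*,g^*)$.

Next apply \eqref{eq:borell} to $a_1$ and to an arbitrary set of measure $\Psi(t)$. It gives $\int_t^\infty u^*d\nu\le\int_t^\infty U\,d\nu$ for all $t$, and the total integrals agree. Therefore
\[
\int\phi\,(U-u^*)\,d\nu\le0\qquad\text{for every bounded nonincreasing }\phi .
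\]
The function $G(t,s)=J(s,v_*(t))+J(s,m)(1-g^*(t))^2$ is concave in $s$, and $\partial_sG$ is bounded and nonincreasing in $t$. So $\phi(t)=\partial_sG(t,u^*(t))$ is nonincreasing, and
\[
\int[G(t,U)-G(t,u^*)]\,d\nu\le\int\phi\,(U-u^*)\,d\nu\le0 .
\]
Thus replacing $u^*$ by $U$ does not increase $\cK$. The same argument, after reflecting $t$ and exchanging $g^*$ with $1-g^*$, replaces $v_*$ by $V$.
\end{proof}

\begin{Proposition}\label{prop:lower}
If $0\le\Phi\le B$, then $\gap(P_p)\ge\Gamma/144$.
\end{Proposition}
\begin{proof}
\emph{Step 1: capacities.} Let $f:\cX\to[0,1]$ and put
\[
\eps=\min\Big(\int_{\{f=1\}}w\,d\mu_0,\ \int_{\{f=0\}}w\,d\mu_0\Big)\le\frac12 .
\]
We claim that
\begin{equation}\label{eq:cap}
12\,\cE_p(f)\ge\Gamma\eps .
\end{equation}
Assume $\eps>0$ and write $\eps=\Psi(r)$. Choose $0\le a_1\le w\one_{\{f=1\}}$ and $0\le a_0\le w\one_{\{f=0\}}$, each with integral $\eps$. Put $u=Qa_1$, $v=Qa_0$ and $g=Qf$. We insert three lower bounds for $w$ in \eqref{eq:cloud}.

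First, $w\ge a_1+a_0$ and Lemma~\ref{lem:avg} give
\[
\cE_p(f)\ge\E\,H(\hQ a_1,\hQ a_0)\ge\tfrac12\int J(u,v)\,d\mu_0 .
\]
Second, $w\ge m$ and \eqref{eq:D} give
\begin{equation}\label{eq:HS}
\cE_p(f)\ge\tfrac m2\cD(f)\ge\tfrac m2\cD(g).
\end{equation}
Third, $2w\ge a_1+m$ gives
\begin{align*}
2\cE_p(f)&\ge\E\min_a\big[(\hQ a_1)(1-a)^2+m(\hQ f-a)^2\big]+m(1-\eta)\cD(f)\\
&=\E\big[H(\hQ a_1,m)(1-\hQ f)^2\big]+m(1-\eta)\cD(f).
\end{align*}
Since $H(\cdot,m)\le m$ and $\eta\le1-\eta$, Lemma~\ref{lem:avg} and \eqref{eq:D} yield
\[
\int J(u,m)(1-g)^2d\mu_0\le2\E\big[H(\hQ a_1,m)(1-\hQ f)^2\big]+2m\eta\cD(f)\le4\cE_p(f).
\]
In the same way $\int J(v,m)g^2d\mu_0\le4\cE_p(f)$. Adding the four estimates gives $\cK(u,v,g)\le12\cE_p(f)$. Now \eqref{eq:cap} follows from Lemma~\ref{lem:rearr}.

\emph{Step 2: truncation.} Let $f\in L^2(\mu)$ have $\mu$-median zero. For $i\in\mathbb Z$ put $f_i^\pm=\min((f^\pm-2^i)_+,2^i)$. The absolute increments of these functions between two points sum to that of $f$. Hence $\sum_{i,\pm}\cE_p(f_i^\pm)\le\cE_p(f)$. Each $f_i^\pm$ vanishes on a set of $\mu$-measure at least $1/2$. So \eqref{eq:cap}, applied to $2^{-i}f_i^\pm$, gives
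\[
\cE_p(f)\ge\frac\Gamma{12}\int w\sum_{i\in\mathbb Z}4^i\one_{\{|f|\ge2^{i+1}\}}\,d\mu_0\ge\frac\Gamma{144}\int wf^2d\mu_0\ge\frac\Gamma{144}\cV(f).\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:upper}
For the potential $\Phi_r$ we have $\gap(P_p)\le12\,\cK_r/\Psi(r)$.
\end{Proposition}
\begin{proof}
Let $a_1=\one_{[r,\infty)}$, $a_0=\one_{(-\infty,-r)}$ and $g:\R\to[0,1]$. Define $f$ to be $1$ on $[r,\infty)$, $0$ on $(-\infty,-r)$, and $Qg$ in between. Then $\cV(f)\ge\Psi(r)/2$. For every $a\in\R$, almost surely,
\[
\hQ(w(f-a)^2)\le2\big[(\hQ a_1)(1-a)^2+(\hQ a_0)a^2+m(g(Z)-a)^2\big]+2m\,\hQ\big((Qg-g(Z))^2\big).
\]
By reversibility the last term has mean $2m\cD(g)$. For nonnegative weights $w_i$,
\[
\min_a\sum_iw_i(x_i-a)^2=\frac{\sum_{i<j}w_iw_j(x_i-x_j)^2}{\sum_iw_i}\le\sum_{i<j}H(w_i,w_j)(x_i-x_j)^2 .
\]
Apply this to the bracket and use the upper bounds of Lemma~\ref{lem:avg}. The result is $\cE_p(f)\le6\cK(U,V,g)$.
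\end{proof}

The two propositions give
\begin{equation}\label{eq:Gamma}
\Gamma/144\le\gamma_p(\rho,B)\le\inf_{r\ge0}\gap\big(P_p\text{ with potential }\Phi_r\big)\le12\,\Gamma,
\end{equation}
which proves \eqref{eq:extremal}.

\subsubsection{The exponent}
We now prove \eqref{eq:order}. Write $r=\sigma s$ and $\beta=\sqrt{2b}$, and set
\[
T=\int J(U,V)\,d\nu,\qquad \Lambda=\int J(U,m)\,d\nu=\int J(V,m)\,d\nu .
\]
These measure direct jumps and leakage respectively. We have
\begin{equation}\label{eq:TL}
T+\sigma^2\Lambda/8\le\cK_r\le T+\Lambda .
\end{equation}
For the upper bound take $g\equiv0$. For the lower bound, by symmetry suppose that $\int g\,d\nu\le1/2$. Since $J(U,m)\le m$,
\[
\Lambda/4\le2\int J(U,m)(1-g)^2d\nu+2m\Var_\nu g,
\]
and we conclude by \eqref{eq:D}.

Define
\[
\tau(s)=\frac{\rho^2s^2}2+\Big(\frac{s^2}2-b\Big)_+\quad(s\ge0),\qquad
\ell(s)=B-b+\frac{(\beta-\sigma^2s)_+^2}{2\rho^2}\quad(s\ge\beta),
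\]
where the last fraction is read as $0$ if $\rho=0$.

\begin{Lemma}\label{lem:TL}
We have
\begin{align}
c\sigma(1+B)^{-3/2}e^{-\tau(s)}&\le T/\Psi(r)\le e^{-\tau(s)}, &&0\le s\le\sqrt{2B},\label{eq:T}\\
c\sigma(1+B)^{-1}e^{-\ell(s)}&\le\Lambda/\Psi(r)\le C(1+B)^{3/2}e^{-\ell(s)}, &&s\ge\beta.\label{eq:L}
\end{align}
\end{Lemma}
\begin{proof}
The function $J(U,V)$ lies between $\frac13\min(U,V,pUV)$ and $\min(U,V,pUV)$. We have $\min(U,V)\le\Psi(s)$, and $UV\le\Psi(s)^2$ by log-concavity. Also $\Psi(s)/\Psi(\sigma s)\le e^{-\rho^2s^2/2}$. For $s^2\le2B$ we have $\min(1,pe^{-s^2/2})=e^{-(s^2/2-b)_+}$, so the upper bound in \eqref{eq:T} follows. On the interval $|t|\le\sigma/(1+s)$, both $U$ and $V$ are at least $c(1+s)^{-1}e^{-s^2/2}$. Integrating over this interval and using $\Psi(r)\le e^{-\sigma^2s^2/2}$ gives the lower bound.

For \eqref{eq:L}, let $X,\xi$ be independent standard normal variables and put $Z=\rho X+\sigma\xi$. Then $U(Z)=\bbP(X\ge r\mid Z)$, so
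\[
\frac\Lambda{\Psi(r)}=\E\Big[\frac m{U(Z)+m+1/p}\,\Big|\,X\ge r\Big],\qquad U(Z)=\Psi\Big(Y-\frac{\rho^2(X-r)}\sigma\Big).
\]
Here $Y=\sigma^2s-\rho\xi$ is independent of $X$. Note that $e^{-b}\le m+1/p\le2e^{-b}$.

If $Y\ge\beta$ and $X-r\le\sigma/(1+\beta)$, then $U(Z)\le Ce^{-b}$. By log-concavity of $\Psi$, the second event has conditional probability at least $c\sigma/(1+\beta)$. Since $\beta-\sigma^2s\le\rho^2\beta$, the first has probability at least $c(1+\beta)^{-1}e^{B-b-\ell(s)}$. This proves the lower bound.

The upper bound is immediate if $\sigma^2s\ge\beta$, since then $\Lambda/\Psi(r)\le me^b=e^{-\ell(s)}$. Otherwise, $U(Z)\ge\Psi(Y)$ on $\{X\ge r\}$, whence
\[
\frac\Lambda{\Psi(r)}\le C(1+\beta)\,m\,\E e^{\min(Y_+,\beta)^2/2}\le C(1+\beta)\,m\Big(e^{\varphi(\sigma^2s)}+\int_{\sigma^2s}^\beta ye^{\varphi(y)}dy\Big),
\]
where $\varphi(y)=y^2/2-(y-\sigma^2s)^2/(2\rho^2)$. As $\varphi'(y)=\sigma^2(s-y)/\rho^2\ge0$ for $y\le\beta$, the last bracket is at most $(1+b)e^{\varphi(\beta)}$. Finally $me^{\varphi(\beta)}=e^{-\ell(s)}$.
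\end{proof}

\begin{proof}[Proof of \eqref{eq:order}]
On $[\beta,\infty)$ the function $\tau$ is strictly increasing and $\ell$ is nonincreasing. Moreover
\[
\tau(\beta)=\rho^2b\le\ell(\beta)=B-\sigma^2b\le\tau(\sqrt{2B}).
\]
So $\tau(s_*)=\ell(s_*)$ for a unique $s_*\in[\beta,\sqrt{2B}]$. In terms of $y=s_*/\sqrt2$, this equation reads
\[
(1+\rho^2)y^2=B+(\sqrt b-\sigma^2y)_+^2/\rho^2,
\]
and the common value is $(1+\rho^2)y^2-b$. In the first case of \eqref{eq:Theta} the solution is $y^2=B/(1+\rho^2)$. In the second case $y$ is the smallest positive root of
\[
(1-3\rho^2)y^2-2\sigma^2\sqrt b\,y+\rho^2B+b=0 .
\]
In both cases the common value is $\Theta$. The Cauchy--Schwarz inequality applied to $\beta\le(\beta-\sigma^2s)_++\sigma^2s$ gives $\ell(s)\ge B-\sigma^2s^2/2$. Hence
\begin{equation}\label{eq:Thetabounds}
\max(B-b,\rho^2B)\le\Theta\le B .
\end{equation}

Suppose first that $\sigma^2(1+B)\ge1$. In \eqref{eq:TL}, use \eqref{eq:T} for $s\le s_*$ and \eqref{eq:L} for $s\ge s_*$. This gives
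\[
\Gamma\ge c\min\big(\sigma(1+B)^{-3/2},\ \sigma^3(1+B)^{-1}\big)e^{-\Theta}\ge c\sigma^2(1+B)^{-3/2}e^{-\Theta}.
\]
Taking $s=s_*$ gives $\Gamma\le C(1+B)^{3/2}e^{-\Theta}\le C\sigma^2(1+B)^{5/2}e^{-\Theta}$. We conclude by \eqref{eq:Gamma}.

Suppose now that $\sigma^2(1+B)<1$. Then $B-1\le\Theta\le B$ by \eqref{eq:Thetabounds}. By \eqref{eq:HS}, which holds for every $f\in L^2(\mu)$, and by \eqref{eq:D}, we have $\gamma_p\ge\sigma^2m/2$. For the upper bound take $r=3$ and $g(t)=\min(1,(1+t)_+/2)$, so that $\cD(g)\le\sigma^2/4$. For $t\le1$ we have $U(t)\le e^{-2/\sigma^2}\le\sigma^2m$, and the same bound holds for $V(t)$ when $t\ge-1$. Each of the four terms of $\cK(U,V,g)$ is therefore at most $\sigma^2m$. Thus $\Gamma\le C\sigma^2m$.
\end{proof}

\subsection{Proofs for Multiple-Try pCN}\label{sec:mt}
\subsubsection{Lower bounds}
By \eqref{eq:bottom} with $k'=w(x)w(y)$, the spectrum of $M_p$ lies above $-1+m$. It therefore suffices to bound $\cE_p^{\MT}/\cV$ from below. Since $k(x,y)\ge mw(y)$, formula \eqref{eq:cloud} with $p=\infty$ gives
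\[
\cE_p^{\MT}(f)\ge\tfrac m2\,\E\big[w(X_0)(f(X_0)-f(Z))^2\big]\ge\tfrac m2\,\cE_\infty(f).
\]
This proves item 1 of Theorem~\ref{thm:mt}.

By \eqref{eq:klow} and $w,h\ge m$, we also have $k\ge m^2/(2h(x)+2h(y))$. Hence
\[
\cF(f):=\iint\Big(mw(y)+\frac{m^2}{h(x)+h(y)}\Big)(f(x)-f(y))^2d\pi\le6\,\cE_p^{\MT}(f).
\]
Item 2 is thus a consequence of the following inequality.

\begin{Proposition}
For bounded $f$, $\ \cV(f)\le C(1-\rho)^{-1}(1+B)^2m^{-3/2}\cF(f)$.
\end{Proposition}
\begin{proof}
Replace $w$ and $f$ by their conditional expectations given the first $d$ coordinates. As $d\to\infty$, both sides converge by bounded convergence. So we may assume that $\cX=\R^d$ and that $\mu_0$ is standard.

Let $R_z=Q_{\sqrt\rho}(z,\cdot)=\cN(\sqrt\rho z,(1-\rho)I)$. Then $\pi=\int R_z\otimes R_z\,\mu_0(dz)$. Put $E_f(x)=\int w(y)(f(y)-f(x))^2Q(x,dy)$ and
\[
\cF_z(f)=m\int E_f\,dR_z+\iint\frac{m^2(f(x)-f(y))^2}{h(x)+h(y)}R_z(dx)R_z(dy).
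\]
We have $\int\cF_z(f)\,\mu_0(dz)=\cF(f)$.

\emph{Step 1: a local inequality.} We claim that, if $0\le f\le1$,
\begin{equation}\label{eq:local}
(\Var_{R_z}f)^2\le C(1+B)^2m^{-3/2}\cF_z(f).
\end{equation}
Let $\bar Q_x(dy)=w(y)Q(x,dy)/h(x)$ and $g(x)=\int f\,d\bar Q_x$. The functions $h$ and $g$ are smooth, and
\[
E_f(x)=h(x)\big[(f(x)-g(x))^2+\Var_{\bar Q_x}f\big].
\]
With $\xi=(y-\rho x)/\sigma$, differentiation of the Gaussian kernel gives
\[
\nabla\log h=\frac\rho\sigma\,\E_{\bar Q_x}\xi,\qquad \nabla g=\frac\rho\sigma\,\Cov_{\bar Q_x}(f,\xi).
\]
Since $\bar Q_x\le m^{-1}Q(x,\cdot)$, every unit vector $e$ satisfies
\[
\E_{\bar Q_x}\langle e,\xi\rangle^2\le4\log\E_{\bar Q_x}\exp(\langle e,\xi\rangle^2/4)\le4\log(\sqrt2/m)\le4(1+B).
\]
As $(1-\rho)\rho^2/\sigma^2\le1$, it follows that
\begin{equation}\label{eq:grad}
(1-\rho)|\nabla\log h|^2\le4(1+B),\qquad (1-\rho)|\nabla g|^2\le4(1+B)E_f/h .
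\end{equation}

Let $G=\{h\le2\sqrt m\}$ and $\chi=\min(1,(h/\sqrt m-1)_+)$. Let $a$ be the $R_z$-average of $f$ over $G$, or $0$ if $R_z(G)=0$. Put
\[
I_1=m^{-1/2}\int E_f\,dR_z,\qquad I_2=\int_G(f-a)^2dR_z .
\]
Then $I_1\le m^{-3/2}\cF_z(f)$. Since $|f-a|\le1$,
\[
I_2^2\le R_z(G)I_2=\frac12\iint_{G\times G}(f(x)-f(y))^2R_z(dx)R_z(dy)\le2m^{-3/2}\cF_z(f).
\]
Now write
\[
f-a=\chi(g-a)+\chi(f-g)+(1-\chi)(f-a).
\]
The squared $L^2(R_z)$ norms of the last two terms are at most $I_1$ and $I_2$. The gradient of $\chi$ vanishes outside $\{\sqrt m\le h\le2\sqrt m\}$. On that set $|\nabla\chi|\le2|\nabla\log h|$ and $(g-a)^2\le2m^{-1/2}E_f+2(f-a)^2$. The Poincar\'e inequality for $R_z$ and \eqref{eq:grad} therefore give
\[
\Var_{R_z}(\chi(g-a))\le2(1-\rho)\int\big[\chi^2|\nabla g|^2+|\nabla\chi|^2(g-a)^2\big]dR_z\le C(1+B)(I_1+I_2).
\]
Hence $\Var_{R_z}f\le C(1+B)(I_1+I_2)$. This variance is also at most $1$. Distinguishing the cases $I_1\ge I_2$ and $I_1<I_2$, we see that its square is at most $C(1+B)^2(I_1+I_2^2)$. This proves \eqref{eq:local}.

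\emph{Step 2: the interquartile range.} Let $f$ be bounded; we may assume $f\ge0$. Let $q_z$ be the quantile function of $f$ under $R_z$, and let $\Delta(z)=q_z(3/4)-q_z(1/4)$. If $\Delta(z)>0$, the function
\[
\tilde f=\min\big(1,(f-q_z(1/4))_+/\Delta(z)\big)
\]
takes each of the values $0$ and $1$ with $R_z$-probability at least $1/4$. Its variance is thus at least $1/8$, while $\cF_z(\tilde f)\le\Delta(z)^{-2}\cF_z(f)$. By \eqref{eq:local},
\begin{equation}\label{eq:iqr}
\Delta(z)^2\le C(1+B)^2m^{-3/2}\cF_z(f).
\end{equation}

\emph{Step 3: the trimmed mean.} With $\psi(u)=\min(1,(2u-\frac12)_+)$, define
\[
F(z)=2\int_{1/4}^{3/4}q_z(s)\,ds=\int_0^\infty\psi\big(R_z(f>t)\big)\,dt .
\]
For each $t$, the map $z\mapsto R_z(f>t)$ is $(1-\rho)^{-1/2}$-Lipschitz. The set of $t$ for which $1/4<R_z(f>t)<3/4$ has length at most $\Delta(z)$. Hence $F$ is Lipschitz, and $|\nabla F|\le2(1-\rho)^{-1/2}\Delta$ almost everywhere. By Jensen's inequality,
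\[
(f(x)-F(z))^2\le2\int(f(x)-f(y))^2R_z(dy).
\]
Using $w\le1$ and the Poincar\'e inequality for $\mu_0$, we conclude that
\[
\cV(f)\le2\iint w(x)(f(x)-F(z))^2R_z(dx)\mu_0(dz)+2\Var_{\mu_0}F\le\frac4m\cF(f)+\frac8{1-\rho}\int\Delta^2d\mu_0 .
\]
It remains to insert \eqref{eq:iqr}.
\end{proof}

\subsubsection{Upper bounds}
We work on $(\R,\nu)$. For item 3 of Theorem~\ref{thm:mt}, take $\Phi(t)=B\one_{\{|t-\rho r|\le\sqrt r\}}$ and let $r\to\infty$. Start from $x\in[r,r+1]$, where $w(x)=1$ for large $r$. With probability tending to one, uniformly in $x$, every $X_l$ has weight $m$. Likewise every $Z_l$ lies within $\sqrt r$ of $\rho^2r$ and has weight $1$. Thus $\alpha(x)\to m$ uniformly in $x$. The same holds for $p=\infty$, because $h(x)\to m$ and $h(Y)\to1$ in probability. Item 3 follows from \eqref{eq:accept}.

For item 4, take the barrier $\Phi_r$ with $r=\sigma s$, and $f=\one_{(0,\infty)}$. Then $\cV(f)\ge\Psi(r)/2$. Let $h_0(x)=Q(x,\{|t|\ge r\})$. Since $pm\ge1$, we have $w(y)+S_x\ge(1+N)/2$, where $N\sim\mathrm{Bin}(p-1,h_0(x))$ counts the draws in $\{|t|\ge r\}$. By \eqref{eq:k} and symmetry,
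\[
k(x,y)\le\frac{2w(x)w(y)}{\max(h_0(x),h_0(y))},
\]
and this also holds for $p=\infty$. We have $h_0\ge\Psi(s)$ everywhere, and $h_0(x)\ge\Psi((1-\rho)s)$ for $|x|\ge r$. Moreover
\[
\pi(x\ge r,\ y<0)\le\Psi(s),\qquad \pi(x\ge r,\ y\le-r)\le\pi(x-y\ge2r)\le e^{-(1+\rho)s^2}.
\]
Splitting according to whether none, one or both of $x,y$ lie outside the barrier,
\[
\cE_p^{\MT}(f)=\iint_{x>0>y}k\,d\pi\le\frac{2m^2}{\Psi(s)}+\frac{4m\Psi(s)+2e^{-(1+\rho)s^2}}{\Psi((1-\rho)s)} .
\]
Choose $s^2=2\theta B$ with $\theta=1/(1+2\rho-\rho^2)$. Each of the three terms is then at most $C(1+s)e^{-(2-\theta)B}$. Also $\Psi(r)\ge c(1+s)^{-1}e^{-\sigma^2\theta B}$. Since $2-\theta-\sigma^2\theta=\vartheta$, item 4 follows.

\subsection{Wasserstein convergence}
We prove Theorem~\ref{thm:transfer}. In this subsection $C$ may depend on the quantities listed there. All exponential moments of $\|\xi\|$, $\xi\sim\mu_0$, are bounded in terms of $\tr\cC$.

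\emph{Step 1: a common form for the kernels.} Let $\omega=(\xi_0,\xi_1)\sim\mu_0^{\otimes2}$. The first proposal is $X_1=\varrho x+\zeta$, where $\zeta=\sigma(\rho\xi_0+\xi_1)$ for mpCN and $\zeta=\sigma\xi_1$ for MTpCN. By symmetry of the proposals,
\[
Pf(x)=f(x)+\E\big[j(x,\omega)\big(f(\varrho x+\zeta)-f(x)\big)\big],\qquad \alpha(x)=\E j(x,\omega).
\]
For mpCN, $j=p\,\E[w(X_1)/\sum_{l=0}^pw(X_l)\mid\omega]$, or $j=w(X_1)/h(Z)$ if $p=\infty$. For MTpCN, $j=k(x,X_1)/w(x)$.

For finite $p$, the arithmetic--harmonic mean inequality gives $j\le p^{-1}\sum_{l=1}^p\E[w(X_1)/w(X_l)\mid\omega]$. For $p=\infty$ use $1/h\le Q(1/w)$. In all cases
\[
j(x,\omega)\le\bar j(\omega):=Ce^{L\|\xi_1\|}.
\]
If $x$ is replaced by $y$ and all the noise is kept fixed, every point at which $w$ is evaluated moves by at most $\|x-y\|$. So $\log j$ changes by at most $2L\|x-y\|$, and
\begin{equation}\label{eq:jlip}
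|j(x,\omega)-j(y,\omega)|\le2L\|x-y\|\,\bar j(\omega).
\end{equation}

\emph{Step 2: a companion process.} Define a Markov chain $(x_i,y_i)$ with $x_0=x$ and $y_0\sim\mu_0$. With probability $1-\alpha(x_i)$, both components stay in place. Otherwise draw $\omega$ with density $j(x_i,\omega)/\alpha(x_i)$ with respect to $\mu_0^{\otimes2}$, and move to $(\varrho x_i+\zeta,\varrho y_i+\zeta)$. The first component is a chain with kernel $P$.

Put $\kappa=\alpha_0(1-\varrho)/4$ and $\theta=(1-\kappa)^2$. Each step multiplies $\E\|x_i-y_i\|^2$ by at most $1-\alpha_0(1-\varrho^2)\le\theta^2$. Also $\|\varrho y+\zeta\|^2\le\varrho\|y\|^2+\|\zeta\|^2/(1-\varrho)$, so $\E\|y_{i+1}\|^2\le(1-4\kappa)\E\|y_i\|^2+C$. Therefore
\begin{equation}\label{eq:shadow}
\big(\E\|x_i-y_i\|^2\big)^{1/2}\le C(1+\|x\|)\theta^i,\qquad \sup_i\E\|y_i\|^2\le C .
\end{equation}

For $g\ge0$ we have $\E g(y_{i+1})\le\E(g+\mathsf Tg)(y_i)$, where
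\[
\mathsf Tg(y)=\E[\bar j(\omega)\,g(\varrho y+\zeta)]\le C\big(Q_\varrho(g^{3/2})(y)\big)^{2/3}.
\]
Thus $\mathsf T$ is bounded on $L^{3/2}(\mu_0)$. Since $d\mu_0/d\mu\le Ce^{L\|\cdot\|}$, H\"older's inequality gives
\begin{equation}\label{eq:warm}
\E g(y_i)\le C^i\|g\|_{L^{3/2}(\mu_0)}\le C^{i+1}\|g\|_{L^2(\mu)} .
\end{equation}

\emph{Step 3: a recursion.} Let $f$ be $1$-Lipschitz for $1\wedge\|x-y\|$, with $\mu(f)=0$. Then $|f|\le1$. Put $f_n=P^nf$ and $s_n=\sup_x|f_n(x)|/(1+\|x\|)\le1$. For $n\ge i_0$, telescoping gives
\[
f_n(x)=\E[f(x_n)-f(y_n)]+\E f_{n-i_0}(y_{i_0})+\sum_{i=i_0}^{n-1}\E\big[f_{n-i-1}(y_{i+1})-Pf_{n-i-1}(y_i)\big].
\]
Given $(x_i,y_i)$, the conditional mean of the $i$-th summand is
\[
\E_\omega\big[(j(x_i,\omega)-j(y_i,\omega))\big(f_{n-i-1}(\varrho y_i+\zeta)-f_{n-i-1}(y_i)\big)\big].
\]
By \eqref{eq:jlip} its modulus is at most $C\|x_i-y_i\|(1+\|y_i\|)s_{n-i-1}$. We now use the Cauchy--Schwarz inequality, \eqref{eq:shadow}, \eqref{eq:warm} and $\|f_n\|_{L^2(\mu)}\le\lambda^n$ to obtain
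\[
s_n\le C\theta^n+C^{i_0+1}\lambda^{n-i_0}+C\sum_{i=i_0}^{n-1}\theta^is_{n-i-1}.
\]
We have $\theta/\lambda\le1-\kappa$ and $\lambda\ge3/4$. Choose $i_0$ so that $\frac43C\sum_{i\ge i_0}(1-\kappa)^i\le\frac12$. Then $t_n=\lambda^{-n}s_n$ satisfies $t_n\le C+\frac12\max_{i<n}t_i$ for $n\ge i_0$, and $t_n\le(4/3)^{i_0}$ for $n<i_0$. Hence $\sup_nt_n\le C$, uniformly in $f$. Kantorovich duality completes the proof.\qed

\section{Summary and Outlook}\label{sec:outlook}
The worst-case spectral gap of mpCN is now known for all $p$, $\rho$ and $B$. It is given up to a universal constant by a one-dimensional problem, and up to powers of $1+B$ by an explicit formula. We have not determined the exact power, nor whether the square barrier is exactly extremal.

For MTpCN, the exponent $3/2$ is optimal among bounds valid for all $\rho$. At a fixed $\rho>0$ and for $p\ge e^B$, we have only located the exponent between $\max(1,\vartheta)$ and $\min(1+\rho^2,3/2)$. Its exact value is open.

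All our rates are uniform in the Lipschitz constant. For a fixed small Lipschitz constant, or under convexity, better rates may hold.

\appendix
\section{Unbounded potentials}\label{app:unb}
We prove Theorem~\ref{thm:unb}. Constants may now depend on $\Phi$, $\rho$ and $\cC$, but not on $p$. Since $\Phi$ is Lipschitz,
\begin{equation}\label{eq:Qw}
Q_\varrho w(x)\le Cw(\varrho x),\qquad Q_\varrho(1/w)(x)\le C/w(\varrho x).
\end{equation}
We use the following case of \cite[Theorems 2.12 and 2.15]{HSV}. Suppose that $\Phi$ is Lipschitz and that, for some $r,R>0$, the difference $\Phi(z)-\Phi(x)$ is bounded above on $\{\|x\|\ge R,\ \|z-\varrho x\|\le r\}$. Then pCN with proposal $Q_\varrho$ has a positive $L^2(\mu)$ gap. For Lipschitz $\Phi$, the hypothesis holds whenever $\sup_x[\Phi(\varrho x)-\Phi(x)]<\infty$. In that case we also have
\begin{equation}\label{eq:pcnacc}
\inf_x\int\min\big(1,w(y)/w(x)\big)\,Q_\varrho(x,dy)>0 .
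\end{equation}

\emph{Item 1.} Assume that the supremum is finite. The measure $\hQ$ is an average of the empirical measures of pairs $(X_i,X_j)$, $i\ne j$; for $p=\infty$ it is their conditional mean. The minimum in \eqref{eq:cloud} is concave in $\hQ$. We therefore recover the monotonicity of \cite{LV} in the form
\[
\cE_p(f)\ge\cE_1(f)=\tfrac12\E\big[H(w(X_0),w(X_1))(f(X_0)-f(X_1))^2\big].
\]
The right-hand side is at least half the Dirichlet form of pCN with proposal $Q_{\rho^2}$. So $\inf_p\gap(P_p)>0$. The probability of moving increases with $p$, and for $p=1$ it is bounded below by \eqref{eq:pcnacc}. Theorem~\ref{thm:transfer} now gives uniform mixing.

Conversely, for finite $p$, \eqref{eq:Qw} gives
\[
\alpha(x)\le pQ_{\rho^2}w(x)/w(x)\le Cp\,e^{\Phi(x)-\Phi(\rho^2x)}.
\]
The last expression is continuous in $x$, and $\mu$ has full support. If the supremum is infinite, \eqref{eq:accept} gives $\gap(P_p)=0$.

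\emph{Item 2.} If the supremum is finite, then $h\le Cw$ by \eqref{eq:Qw}. So $k\ge c\min(w(x),w(y))$ by \eqref{eq:klow}. Thus $\cE_p^{\MT}$ dominates a multiple of the Dirichlet form of pCN. By \eqref{eq:pcnacc}, $\alpha$ is bounded below uniformly in $p$, and by \eqref{eq:bottom} the spectrum stays uniformly away from $-1$. Theorem~\ref{thm:transfer} applies again.

Conversely, let $2\le p<\infty$. Formula \eqref{eq:k} gives $k(x,y)\le pw(y)$, so $\alpha(x)\le Cp\,e^{\Phi(x)-\Phi(\rho x)}$. By the arithmetic--harmonic mean inequality and \eqref{eq:Qw}, it also gives
\[
\frac{k(x,y)}{w(x)}\le w(y)\,\E\frac p{S_y}\le2w(y)\,Q(1/w)(y)\le Ce^{\Phi(\rho y)-\Phi(y)} .
\]
Integrating against $Q(x,dy)$ and using the Lipschitz property, we get $\alpha(x)\le Ce^{\Phi(\rho^2x)-\Phi(\rho x)}$. If $\Phi(\rho x)-\Phi(x)$ is unbounded above, the first estimate shows that $\essinf\alpha=0$. If it is unbounded below, the second does. In either case $\gap(M_p)=0$ by \eqref{eq:accept}.\qed

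\end{document}
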